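\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathfrak M}
\newcommand{\gs}{\mathfrak S}
\newcommand{\mR}{\mathfrak m_R}
\newcommand{\upi}{\underline\pi}
\newcommand{\ueps}{\underline\epsilon}
\newcommand{\Bcris}{B^+_{\mathrm{cris}}}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Ver}{\mathsf V}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Ramification of $p^n$-torsion semi-stable representations]
{A short proof of the ramification bounds for $p^n$-torsion semi-stable
representations}
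\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11S15, 11F80}

\begin{abstract}
Let $p$ be an odd prime and $K$ a $p$-adic field of absolute
ramification index $e$. Caruso and Liu bounded, in terms of $n$, $e$ and
$r$, the ramification of the $p^n$-torsion quotients of lattices in
semi-stable representations of $\gal(\bar K/K)$ whose Hodge-Tate weights
lie between $0$ and $r$. We give a short proof of their bounds, in the
stronger form that they conjectured. It consists in joining an element
of a ramification group to the identity by an affine line, and moving
the period matrix of a Kisin module along this line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\renewcommand\thetheorem{\thesection.\arabic{theorem}}

Throughout, $k$ is a perfect field of characteristic $p>2$ and $K$ is a
totally ramified extension of $W(k)[1/p]$, of finite degree $e$. In an
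algebraic closure $\bar K$, choose a uniformizer $\pi=\pi_0$ of $K$ and
elements $\pi_s$ with $\pi_{s+1}^p=\pi_s$. Write $G$ and $G_s$ for the
absolute Galois groups of $K$ and $K_s=K(\pi_s)$. Their upper
ramification subgroups $G^{(\mu)}$ and $G_s^{(\mu)}$ are numbered as in
\cite{Fo85}, so that $G^{(\mu)}$ is the group $G^{\mu-1}$ of \cite{Se};
the definition is recalled in \S\ref{subsec:line}. For a finite
extension $F$ of $K$, we call $v_F$ the valuation on $\bar K$ such that
$v_F(F^\times)=\Z$.

Let $r$ and $n$ be positive integers and $V$ a semi-stable
representation of $G$ whose Hodge-Tate weights belong to
$\{0,\ldots,r\}$. Take two $G$-stable $\Z_p$-lattices $\Lambda$,
$\Lambda'$ of $V$ with $p^n\Lambda\subset\Lambda'\subset\Lambda$, and
put $T=\Lambda/\Lambda'$. Let $L$ be the field fixed by the kernel of
the action of $G$ on $T$, and $\D_{L/K}$ its different. The purpose of
this note is to give a direct proof of the two theorems below.

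\begin{theorem}\label{intro:gs}
Let $s$ be an integer with $s\geq n+\log_p(\frac r{p-1})$. The action of
$G_s^{(\mu)}$ on $T$ is trivial as soon as $\mu>\frac{erp^n}{p-1}$.
\end{theorem}

\begin{theorem}\label{intro:main}
Define $\alpha\in\mathbb N$ and $\beta\in(\frac1p,1]$ by
$\frac r{p-1}=p^\alpha\beta$. Then:
\begin{enumerate}
\item the action of $G^{(\mu)}$ on $T$ is trivial as soon as
$$\mu>1+e(n+\alpha)+
\max\Big(e\beta-\frac1{p^{n+\alpha}},\,\frac e{p-1}\Big);$$
\item $v_K(\D_{L/K})<1+e(n+\alpha+\beta)-\frac1{p^{n+\alpha}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The weights of $V$ also belong to $\{0,\ldots,nr\}$, so $r$ may be
replaced by $nr$ in both statements. This yields the main results of
Caruso and Liu, Theorems 1.1 and 1.3 of \cite{CL}\footnote{For \cite{CL}
and \cite{Li10}, we follow the numbering of the arXiv versions.}. With
$r$ itself, Theorem \ref{intro:main} contains both parts of their
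Conjecture 1.4.
\end{remark}

Bounds of this kind go back to Fontaine's work \cite{Fo85} on finite
flat group schemes, which introduced the criterion known as property
$(P_m)$. Crystalline representations with $e=1$ and $r<p-1$ were treated
by Fontaine \cite{Fo93} for $n=1$ and by Abrashkin \cite{Ab90,Ab15} for
all $n$; the second of Abrashkin's papers replaces $(P_m)$ by an
argument with fields of norms. Hattori \cite{Ha09} dealt with
semi-stable representations when $r<p-1$, and Caruso and Liu removed
the restriction on $r$. Later, Caruso explained in \S3.4 of \cite{Ca}
how ideas from his theory of $(\varphi,\tau)$-modules can be added to
the method of \cite{CL} to obtain the first part of the conjecture. The
recent bounds of \v Coupek \cite{Co21,Co24} for representations killed
by $p$ also follow the strategy of \cite{CL}.

Our contribution is therefore the proof rather than the bounds. In
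\cite{CL}, one develops torsion $(\varphi,\hat G)$-modules, rebuilds
$T|_{G_s}$ from approximate solutions of a Frobenius equation, lifts
these solutions by successive approximations to Witt vectors over every
algebraic extension of $K_s$, and deduces $(P_m)$. None of these steps
is needed here. From $p$-adic Hodge theory we use only the two results
quoted in \S\ref{subsec:input}. They concern neither torsion nor
ramification, and they also underlie the proof in \cite{CL}.

\medskip

Here is the plan of the argument. Kisin's theory attaches to $\Lambda$ a
matrix of periods $X$, with entries in Fontaine's ring $W(R)$, which
satisfies an equation $\varphi(X)=XA$. We compute $g(X)X^{-1}$ in two
ways, modulo $p^n$ and modulo the maximal ideal of $R$. In section
\ref{sec:period}, we show that for $g\in G_s$ it determines the action
of $g$ on $\Lambda/p^n\Lambda$. In section \ref{sec:deform}, we show
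that it is the identity for $g\in G_s^{(\mu)}$. Indeed, modulo a
suitable ideal, such a $g$ is joined to the identity by a polynomial
family of ring homomorphisms. This gives a polynomial family $Y(z)$
joining $g(X)X^{-1}$ to the identity matrix, for which $\varphi(Y)-Y$ is
integral. Then $Y$ is integral, and so its reduction is constant on the
open unit disc. Both theorems are deduced in section \ref{sec:bound}.

Some of the ideas are borrowed. Working over $K_s$, and identifying a
quotient of $R$ with a quotient of $\OO_{\bar K}$ for that purpose,
comes from \cite{CL}, as does the outline of the return from $K_s$ to
$K$. The binomial expansion of \S\ref{subsec:gs} is that of Lemma 3.2.1
of \cite{CL}, a lemma which Caruso sharpened in \S3.4 of \cite{Ca}.
Measuring denominators by powers of a period of $\Z_p(1)$, rather than
by Teichm\"uller elements, is done for instance in \cite{Ab15}. Lemma
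\ref{lem:line} is an elementary form of the description of ramification
groups by connected components of tubular neighbourhoods, due to Abbes
and Saito \cite{AS}; see also \cite{De} and \cite{Ha14} for truncated
valuation rings. The step for which we know no reference is the use of
this lemma in \S\ref{subsec:move}.

\subsubsection*{Conventions}

We write $\Mat_d(D)$ for the $d\times d$ matrices over a ring $D$, and
$I$ for the identity matrix. If $D$ is an $\F_p$-algebra, perfect or
not, $\varphi$ is the ring endomorphism of $W(D)$ or $W_n(D)$ that
raises each coordinate to the $p$-th power. It commutes with the maps
induced by ring homomorphisms. The Verschiebung is $\Ver$ and the
Teichm\"uller representative of $x$ is $[x]$.

\section{The period matrix of a semi-stable lattice}
\label{sec:period}

\renewcommand\thetheorem{\thesubsection.\arabic{theorem}}

In this section, we define the matrix $X$ and show that the action of
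$G_s$ on $\Lambda/p^n\Lambda$ can be read off from it when
$s>n-1+\log_p r$.

\subsection{Period rings and Kisin modules}
\label{subsec:input}

We refer to \cite{Fo94} for the rings that follow. Let
$R=\varprojlim_{x\mapsto x^p}\OO_{\bar K}/p$. It is a perfect valuation
ring; we call $\mR$ its maximal ideal, $\bar k$ its residue field and
$C$ its fraction field. The $\pi_s$ define an element $\upi\in R$, and
the valuation $v_R$ is normalized by $v_R(\upi)=1$. A compatible system
of primitive $p^s$-th roots of unity defines $\ueps\in R$. Put
$$\omega=[\ueps]-1\quad\text{and}\quad\eta=\varphi^{-1}(\omega).$$
Both lie in $W(\mR)$, the kernel of $W(R)\to W(\bar k)$. Their first
coordinates have valuations $\frac{ep}{p-1}$ and $\frac e{p-1}$
respectively.

The ring $\Bcris=A_{\mathrm{cris}}[1/p]$ contains $W(R)$. For its
$p$-adic topology, $\varphi$ is continuous and the ideals
$\Fil^l\Bcris$ are closed. The element $t=-\log[\ueps]$ lies in
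$\Fil^1\Bcris$ and $\varphi(t)=pt$. The first result we quote is
Proposition 5.1.3 of \cite{Fo94}.

\begin{prop}[Fontaine]\label{prop:fontaine}
Let $l\geq0$ and $x\in W(R)$. If $\varphi^j(x)\in\Fil^l\Bcris$ for all
$j\geq0$, then $x\in\omega^lW(R)$.
\end{prop}

Define $\kappa:G\to\Z_p$ by $g(\upi)=\ueps^{\kappa(g)}\upi$, so that
$G_s=\kappa^{-1}(p^s\Z_p)$. The polynomials $Z^{p^s}-\pi$ are
irreducible over $K$, hence $\kappa$ is onto modulo every $p^s$. As $G$
is compact, $\kappa$ is onto.

Embed $\gs=W(k)[\![u]\!]$ in $W(R)$ by $u\mapsto[\upi]$; it is stable
under $\varphi$. Let $S\subset\Bcris$ be the $p$-adically completed
divided power envelope of the surjection $W(k)[u]\to\OO_K$,
$u\mapsto\pi$. Let $d$ be the rank of $\Lambda$ and $\Lambda^\vee$ its
$\Z_p$-dual. On $\Lambda^\vee\otimes_{\Z_p}\Bcris$, the group $G$ acts
diagonally and $\varphi$ acts through the second factor. The second
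result we quote describes the Kisin module of $\Lambda$.

\begin{theorem}[Kisin, Liu]\label{theo:kisin}
There exist a free $\gs$-module $\M$ of rank $d$ with a
$\varphi$-semi-linear endomorphism $\varphi$, and an $\gs$-linear map
$\iota:\M\to\Lambda^\vee\otimes_{\Z_p}W(R)$ commuting with $\varphi$,
with the following properties.
\begin{enumerate}
\item The $W(R)$-span of $\iota(\M)$ contains
$\eta^r(\Lambda^\vee\otimes_{\Z_p}W(R))$.
\item Let $\mathcal M=S[1/p]\otimes_{\varphi,\gs}\M$, and define
$\iota':\mathcal M\to\Lambda^\vee\otimes_{\Z_p}\Bcris$ by
$\iota'(a\otimes x)=a\varphi(\iota(x))$. There is an operator $N$ on
$\mathcal M$ (the monodromy) such that, for $g\in G$ and
$x\in\mathcal M$,
$$g(\iota'(x))=\sum_{i\geq0}\frac{(\kappa(g)t)^i}{i!}\,\iota'(N^ix),$$
the series being $p$-adically convergent.
\end{enumerate}
\end{theorem}

\begin{proof}[References]
The module $\M$ is constructed in \cite{Ki}; see Lemma 2.1.15 there. For
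$\iota$ and (1), see Proposition 3.2.1 and Theorem 3.2.2 of \cite{Li07};
for (2), see formula (5.2.1) and Theorem 5.4.2 of the same paper. These
statements are collected in \cite{Li10}: Theorem 2.1.1, Remark 2.1.2,
Lemma 3.1.2 and formula (3.2.1). In these references, (1) is written
with an element $\mathfrak t$ in place of $\eta$. The two differ by a
unit, because $\varphi(\mathfrak t)$ and $\omega$ generate the same
ideal of $W(R)$ (see the proof of Lemma 3.2.2 of \cite{Li10}).
\end{proof}

Choose bases of $\M$ and $\Lambda^\vee$. Let $X\in\Mat_d(W(R))$,
$A\in\Mat_d(\gs)$ and $P(g)\in\GL_d(\Z_p)$ be the matrices of $\iota$,
of $\varphi$ on $\M$, and of $g\in G$ on $\Lambda^\vee$. Then
\begin{equation}\label{eq:frob}
\varphi(X)=XA.
\end{equation}
Since $\eta$ is a unit of $W(C)$, property (1) says that $X$ is
invertible over $W(C)$ and that
\begin{equation}\label{eq:inverse}
\eta^rX^{-1}\in\Mat_d(W(R)),\quad\text{whence}\quad
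\omega^r\varphi(X)^{-1}\in\Mat_d(W(R)).
\end{equation}
Property (2) provides matrices $X_i\in\Mat_d(\Bcris)$, with
$X_0=\varphi(X)$, such that for all $g\in G$
\begin{equation}\label{eq:action}
P(g)\,g(\varphi(X))=\Phi(\kappa(g)),\quad\text{where}\quad
\Phi(a)=\sum_{i\geq0}\frac{(at)^i}{i!}X_i.
\end{equation}
Nothing about $V$ will be used beyond these three formulas. We keep the
same letters for the reductions modulo $p^n$.

\subsection{$G_s$-action on the period matrix}
\label{subsec:gs}

\begin{prop}\label{prop:gs}
Assume $r<p^{s-n+1}$. For all $g\in G_s$, the matrix
$P(g)\,g(X)X^{-1}-I\in\Mat_d(W_n(C))$ has its entries in $W_n(\mR)$.
\end{prop}

\begin{proof}
Write $\kappa(g)=p^sa$ with $a\in\Z_p$, and form the finite differences
$$\Delta_l=\sum_{j=0}^l(-1)^{l-j}\binom lj\Phi(ja)\qquad(l\geq0).$$
As $\kappa$ is onto, \eqref{eq:action} shows that $\Phi$ maps $\Z_p$ to
$\Mat_d(W(R))$. So $\Delta_l\in\Mat_d(W(R))$. On the other hand, the
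$l$-th difference of a polynomial of degree less than $l$ is zero.
Therefore
$$\Delta_l=\sum_{i\geq l}b_{l,i}\frac{(at)^i}{i!}X_i$$
for some integers $b_{l,i}$. Since $\varphi(t)=pt$, all the
$\varphi^j(\Delta_l)$ have entries in $\Fil^l\Bcris$. By Proposition
\ref{prop:fontaine}, $\omega^l$ divides $\Delta_l$ in $\Mat_d(W(R))$.

Newton's formula now reads
$$P(g)\,g(\varphi(X))-\varphi(X)=\Phi(p^sa)-\Phi(0)
=\sum_{l=1}^{p^s}\binom{p^s}l\Delta_l.$$
If $1\leq l\leq r$, then $p^{s-n+1}$ does not divide $l$, so $p^n$
divides $\binom{p^s}l=\frac{p^s}l\binom{p^s-1}{l-1}$. Modulo $p^n$, the
sum is thus a multiple of $\omega^{r+1}$. Multiply on the right by
$\varphi(X)^{-1}$, use \eqref{eq:inverse} and apply $\varphi^{-1}$: we
find $P(g)\,g(X)X^{-1}-I\in\eta\,\Mat_d(W_n(R))$.
\end{proof}

\section{Deformation of the period matrix}
\label{sec:deform}

In this section, we prove that $g(X)X^{-1}$ is congruent to $I$ when $g$
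belongs to $G_s^{(\mu)}$. Only \eqref{eq:frob} and \eqref{eq:inverse}
are involved. The letter $z$ denotes an indeterminate.

\subsection{Two lemmas on Witt vectors}

\begin{lemma}\label{lem:divide}
Let $D$ be an $R$-algebra and let $w\in W_n(R)$ have first coordinate
$w_0$. An element of $W_n(D)$ whose coordinates are all divisible by
$w_0^{p^{n-1}}$ is divisible by $w$.
\end{lemma}

\begin{proof}
Such an element is a sum of terms $\Ver^i[w_0^{p^{n-1}}x]$ with
$0\leq i<n$ and $x\in D$. From $\varphi^i(w)\equiv[w_0^{p^i}]\pmod p$,
we get $\varphi^i(w)^{p^{n-1-i}}=[w_0^{p^{n-1}}]$ in $W_{n-i}(R)$. The
identity $\Ver^i(\varphi^i(a)b)=a\Ver^i(b)$ then gives
$\Ver^i[w_0^{p^{n-1}}x]=w^{p^{n-1-i}}\Ver^i[x]$.
\end{proof}

\begin{lemma}\label{lem:integral}
If $y\in W_n(C[z])$ and $\varphi(y)-y\in W_n(R[z])$, then
$y\in W_n(R[z])$.
\end{lemma}

\begin{proof}
The first coordinate $y_0$ satisfies $y_0^p-y_0\in R[z]$. If the Gauss
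valuation of $y_0$ were negative, so would be that of $y_0^p-y_0$. Hence
$y_0\in R[z]$. Now write $y-[y_0]=\Ver(y')$ with $y'\in W_{n-1}(C[z])$.
Since $\Ver$ commutes with $\varphi$, the element $y'$ again satisfies
the hypothesis, and we conclude by induction on $n$.
\end{proof}

\subsection{Ramification groups and the affine line}
\label{subsec:line}

Let $F$ be a finite extension of $K$, and $M/F$ a finite Galois
extension with group $\Gamma$. The residue field being perfect,
$\OO_M=\OO_F[y]$ for some $y$. For $\sigma\in\Gamma$ and
$\lambda\in[0,\infty]$, put
$$i_F(\sigma)=v_F(\sigma y-y)\quad\text{and}\quad
h_{M/F}(\lambda)=\sum_{\sigma\in\Gamma}\min(\lambda,i_F(\sigma)).$$
The function $h_{M/F}$ is an increasing homeomorphism of $[0,\infty]$,
and the upper numbering is given by
\begin{equation}\label{eq:upper}
\Gamma^{(\mu)}=\{g\in\Gamma\mid h_{M/F}(i_F(g))\geq\mu\}.
\end{equation}
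The group $\gal(\bar K/F)^{(\mu)}$ maps onto $\Gamma^{(\mu)}$ for every
$M$. We also have
\begin{equation}\label{eq:different}
v_F(\D_{M/F})=\sum_{\sigma\neq1}i_F(\sigma).
\end{equation}
For all this, see \cite{Fo85}, \S1, or \cite{Se}, Chap.~IV, \S\S1 and 3.

Fix a real number $m\geq1$. Let $B$ be the quotient of $\OO_{\bar K}$ by
the ideal $\{x\mid v_F(x)\geq m\}$, and let $B_F\subset B_M\subset B$ be
the images of $\OO_F$ and $\OO_M$.

\begin{lemma}\label{lem:line}
Let $g\in\Gamma^{(\mu)}$ with $\mu>m$. There exist a homomorphism of
$B_F$-algebras $H:B_M\to B[z]$ and an element $c$ of the maximal ideal
of $B$ such that, for all $x\in B_M$,
$$H(x)|_{z=0}=x\quad\text{and}\quad H(x)|_{z=c}=g(x).$$
\end{lemma}

\begin{proof}
By \eqref{eq:upper}, we can choose $\delta\in\OO_{\bar K}$ with
$$m\leq h_{M/F}(v_F(\delta))<h_{M/F}(i_F(g)).$$
Then $(gy-y)/\delta$ has positive valuation; let $c$ be its image in
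$B$. If $Q$ is the minimal polynomial of $y$ over $F$, the coefficients
of
$$Q(y+\delta z)=\prod_{\sigma\in\Gamma}(y-\sigma y+\delta z)$$
have valuation at least $h_{M/F}(v_F(\delta))\geq m$. Hence
$y\mapsto y+\delta z$ defines a homomorphism of $\OO_F$-algebras
$H:\OO_M\to B[z]$. It has the required values at $z=0$ and $z=c$, as one
sees on the generator $y$.

It remains to check that $H$ factors through $B_M$. Let $\varpi$ be a
uniformizer of $M$. The inertia subgroup of $\Gamma$ has order
$1/v_F(\varpi)$; the function $i_F$ is at least $v_F(\varpi)$ on it and
vanishes outside it. So $h_{M/F}(v_F(\varpi))=1\leq m$, which shows that
$\varpi$ divides $\delta$. Since $H(\varpi)\equiv\varpi\pmod\delta$, we
obtain $H(\varpi)\in\varpi B[z]$. The kernel of $\OO_M\to B$ is
generated by some power $\varpi^j$, and
$H(\varpi^j)\in\varpi^jB[z]=0$.
\end{proof}

\subsection{$G_s^{(\mu)}$-action on the period matrix}
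\label{subsec:move}

For the rest of the paper, $m=\frac{erp^n}{p-1}$. Note that $m>1$.

\begin{prop}\label{prop:move}
Assume $m\leq ep^s$ and $\mu>m$. For all $g\in G_s^{(\mu)}$, the matrix
$g(X)X^{-1}-I\in\Mat_d(W_n(C))$ has its entries in $W_n(\mR)$.
\end{prop}

\begin{proof}
We use the notation of \S\ref{subsec:line} with $F=K_s$. Since
$m\leq ep^s=v_F(p)$, the ring $B$ is a quotient of $\OO_{\bar K}/p$. The
projection of $R$ on its component of index $s$ therefore induces a
$G$-equivariant surjection
$$R\to B,\quad\text{with kernel }\{x\in R\mid v_R(x)\geq m\}.$$
We denote reduction along this map by a bar. It sends $k$ onto $k$ and
$\upi$ to $\pi_s$, so $\bar A$ has entries in $W_n(B_F)$. The first
coordinates of $\omega^r$ and of $\eta^{pr}$ both have valuation
$m/p^{n-1}$. Lemma \ref{lem:divide} thus gives
\begin{align}
\ker\big(W_n(R[z])\to W_n(B[z])\big)&\subset\omega^r\,W_n(R[z]),
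\label{eq:ker1}\\
\ker\big(W_n(R)\to W_n(B)\big)&\subset\eta^{pr}\,W_n(R).
\label{eq:ker2}
\end{align}

Let $M/K_s$ be any finite Galois extension so large that $B_M$ contains
the $nd^2$ Witt coordinates of the entries of $\bar X$. Apply Lemma
\ref{lem:line} to the image of $g$ in $\gal(M/K_s)$. Lift $c$ to
$\tilde c\in\mR$, and lift $H(\bar X)\in\Mat_d(W_n(B[z]))$ to a matrix
$\tilde X\in\Mat_d(W_n(R[z]))$. Put
$$Y=\tilde XX^{-1}\in\Mat_d(W_n(C[z])).$$
By \eqref{eq:frob}, we have $X^{-1}=A\varphi(X)^{-1}$, and so
$$\varphi(Y)-Y=\big(\varphi(\tilde X)-\tilde XA\big)\,\varphi(X)^{-1}.$$
Since $H$ is a homomorphism of $B_F$-algebras, the first factor reduces
to $H(\varphi(\bar X)-\bar X\bar A)=0$. By \eqref{eq:ker1} and
\eqref{eq:inverse}, the entries of $\varphi(Y)-Y$ lie in $W_n(R[z])$. By
Lemma \ref{lem:integral}, so do those of $Y$. The evaluations
$R[z]\to R$ at $0$ and at $\tilde c$ agree modulo $\mR$, hence
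$$Y(\tilde c)\equiv Y(0)\pmod{W_n(\mR)}.$$

Finally, $\tilde X(0)-X$ and $\tilde X(\tilde c)-g(X)$ vanish in
$\Mat_d(W_n(B))$ by the choice of $H$. By \eqref{eq:ker2} and
\eqref{eq:inverse}, their products with $X^{-1}$, which are $Y(0)-I$ and
$Y(\tilde c)-g(X)X^{-1}$, have entries in
$\eta^{(p-1)r}W_n(R)\subset W_n(\mR)$. The proposition follows.
\end{proof}

\begin{remark}
We needed no information on the field $M$, and in particular no relation
between $M$ and $L$. This is why no equation has to be solved in
characteristic zero.
\end{remark}

\section{Ramification bound}
\label{sec:bound}

In this section, we compare the two congruences obtained above, and then
go down from $K_s$ to $K$.

\subsection{Proof of Theorem \ref{intro:gs}}

The assumption on $s$ means $r\leq(p-1)p^{s-n}$. It gives both
$r<p^{s-n+1}$ and $m\leq ep^s$. Let $g\in G_s^{(\mu)}$ with $\mu>m$. By
Propositions \ref{prop:move} and \ref{prop:gs}, the matrices
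$g(X)X^{-1}$ and $P(g)\,g(X)X^{-1}$ belong to $\Mat_d(W_n(R))$ and both
reduce to $I$ over $W_n(\bar k)$. So $P(g)$ also reduces to $I$, that
is, $P(g)\equiv I\pmod{p^n}$. Thus $g$ is the identity on
$\Lambda^\vee/p^n\Lambda^\vee$, hence on $\Lambda/p^n\Lambda$ and on its
quotient $T$. \qed

\subsection{Proof of Theorem \ref{intro:main}}

Take $s=n+\alpha$. Theorem \ref{intro:gs} applies because $\beta\leq1$,
and we have $m=e\beta p^s$. As $\OO_{K_s}=\OO_K[\pi_s]$, the different
of $K_s/K$ has valuation
$$d_s=v_K(p^s\pi_s^{p^s-1})=1+es-p^{-s}.$$

We begin with (1), where the hypothesis reads
$\mu-d_s>\max(e\beta,\frac e{p-1}+p^{-s})$. Let $M/K$ be a finite Galois
extension containing $L$ and $K_s$. Put $\Gamma=\gal(M/K)$ and
$\Gamma_s=\gal(M/K_s)$, and write $\OO_M=\OO_K[y]$. By
\eqref{eq:different} and the transitivity of the different,
$\sum_{\sigma\notin\Gamma_s}i_K(\sigma)=d_s$. For $g\in\Gamma^{(\mu)}$,
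formula \eqref{eq:upper} therefore gives
$$\nu:=\sum_{\sigma\in\Gamma_s}\min(i_K(g),i_K(\sigma))\geq\mu-d_s.$$

Let us show that $g\in\Gamma_s$. Write $\pi_s=f(y)$ with
$f\in\OO_K[Z]$. The polynomial $\prod_{\sigma\in\Gamma_s}(Z-\sigma y)$
divides $f(Z)-\pi_s$ in $\OO_{K_s}[Z]$. Evaluating at $gy$, we get
$$v_K(g\pi_s-\pi_s)\geq\sum_{\sigma\in\Gamma_s}v_K(gy-\sigma y)
\geq\nu>\frac e{p-1}+p^{-s}.$$
But $g\pi_s=\zeta\pi_s$ with $\zeta^{p^s}=1$, and
$v_K(\zeta-1)\leq\frac e{p-1}$ unless $\zeta=1$. So $g\in\Gamma_s$. Now
$h_{M/K_s}(i_{K_s}(g))=p^s\nu>m$, so that $g\in\Gamma_s^{(\mu')}$ for
some $\mu'>m$. By Theorem \ref{intro:gs}, $g$ is the identity on $T$.

For (2), put $L_s=LK_s$. We claim that $v_{K_s}(\D_{L_s/K_s})<m$. This
is clear if $L_s/K_s$ is unramified. Otherwise, choose $g\neq1$ in
$\gal(L_s/K_s)$ for which $\lambda=i_{K_s}(g)$ is maximal; then
$\lambda>0$. As $g$ is not the identity on $T$, Theorem \ref{intro:gs}
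and formulas \eqref{eq:upper} and \eqref{eq:different} give
$$m\geq h_{L_s/K_s}(\lambda)=\lambda+v_{K_s}(\D_{L_s/K_s}),$$
which proves the claim. We conclude that
$$v_K(\D_{L/K})\leq v_K(\D_{L_s/K})
=d_s+p^{-s}v_{K_s}(\D_{L_s/K_s})<d_s+e\beta,$$
and the last term is $1+e(n+\alpha+\beta)-p^{-(n+\alpha)}$. \qed

\end{document}
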